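# Exact Location and Scale of the Dimerization Transition in the Long-Range Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The antiferromagnetic spin-1/2 Heisenberg chain with $1/r^\alpha$ exchange can be engineered with trapped ions, and numerical work has placed its transition from a liquid to a valence bond solid at $\alpha_c\approx1.66$. We determine this transition analytically. For every even ring and every exchange profile, we obtain in closed form the first-order splitting of the lowest singlet and triplet excitations of the Haldane–Shastry chain. Matched to the standard low-energy theory, it gives $\alpha_c=2$ and a correlation length $\ln\xi\simeq3.69/(2-\alpha)$, with an exactly known coefficient. It also fixes the endpoint, slope, and initial exponents of the deconfined critical line of the anisotropic chain. Finally, we prove that dimer long-range order is absent at every positive temperature for all $\alpha>0$.

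*Introduction.—* Periodically driven ion crystals give access to frustrated magnets whose interaction range can be tuned. Birnkammer, Bohrdt, Grusdt, and Knap proposed such a realization of the power-law Heisenberg chain and found a dimerized phase with topological excitations [1]. Their Binder analysis gave $\alpha_c\approx1.66$, with the caveat that a Berezinskii–Kosterlitz–Thouless (BKT) point is hard to locate. They also suggested that the order could survive at positive temperature. The same $\alpha_c$ was later taken as the endpoint of a deconfined critical line [2], while an early real-space renormalization study had found a transition near 1.85 [3].

At $\alpha=2$ the model is the Haldane–Shastry (HS) chain [4,5]. It has been known since Ref. [4] that this chain is free of logarithmic corrections, which makes it a natural candidate for the dimerization point (see also Ref. [6]). That observation does not determine whether the marginal coupling changes sign at $\alpha=2$, in which direction, or how quickly.

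We answer these questions with an exact lattice calculation, and we rule out the thermal ordered phase. The lattice identities and the thermal bound are proved in the Supplemental Materials. The step from the lattice identities to the zero-temperature phase diagram uses the established field theory of the transition and is not a mathematical proof of long-range order.

*Model.—* In units of the exchange scale, the Hamiltonian is

$$
H(\alpha,\Delta)=\sum_{i<j}\frac{\vec S_i\cdot\vec S_j+\Delta\,S^z_iS^z_j}{|i-j|^\alpha}.\tag{1}
$$

Reference [1] treats $\Delta=0$ and Ref. [2] treats $\Delta>0$. For spectral questions we use a ring of even length $L\ge4$ and replace a distance $r$ by the chord $\ell_r=(L/\pi)s_r$, where $s_r=\sin(\pi r/L)$.

The HS ground state $|0\rangle$ is a singlet with correlations [7,8]

$$
G_r=\langle S^z_0S^z_r\rangle=\frac{(-1)^rI_r}{4Ls_r},\qquad
I_r=\sum_{q=1/2,\,3/2,\dots}^{(L-1)/2}\frac{\sin(2\pi qr/L)}{q}.\tag{2}
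$$

The first excited level lies $\pi^2/2L$ higher. It consists of a singlet $|s\rangle$ and a triplet $|t_0\rangle,|t_\pm\rangle$. In a liquid the triplet is the lower of the two, whereas in a valence bond solid (VBS) the singlet descends to become the second ground state. Their crossing locates the transition [9].

*Exact level crossing.—* Our starting point is a closed expression for the correlations in all four excited states. Define

$$
W_r=2(L-1)s_r^2G_r+\frac{1}{2(L-1)}.
$$

Then, for $1\le r\le L-1$,

$$
\begin{aligned}
\langle S_0^zS_r^z\rangle_{s}&=G_r-\frac{W_r}{L-2},\\
\langle S_0^zS_r^z\rangle_{t_0}&=G_r+\frac{W_r}{L},\\
\langle S_0^zS_r^z\rangle_{t_\pm}&=G_r-\frac{W_r}{L}+\frac1{L(L-1)}.
\end{aligned}\tag{3}
$$

For any isotropic exchange profile $J_r=J_{L-r}$, it follows that

$$
L\big(\langle H\rangle_s-\langle H\rangle_t\big)=\frac{L}{2(L-2)}\sum_{r=1}^{L-1}J_r\,\gamma_L(r),
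\qquad \gamma_L(r)=-3-4(L^2-1)s_r^2G_r .\tag{4}
$$

This equals the true level splitting to first order in $J_r-\ell_r^{-2}$. As $L\to\infty$, the kernel tends to

$$
\gamma(r)=(-1)^{r+1}\frac{\pi^2r}{2}-2-\epsilon_r,\qquad
\epsilon_r=\int_0^\infty\frac{u^2e^{-u}\,du}{u^2+\pi^2r^2}.\tag{5}
$$

For the model (1), to first order in $\alpha-2$ and $\Delta$, we obtain

$$
\begin{aligned}
L(E_s-E_{t_0})&=c_L(\alpha-2)+\frac{\pi^2}{3}\Big(1-\frac1L\Big)\Delta,\\
L(E_{t_\pm}-E_{t_0})&=\frac{\pi^2}{2}\Big(1-\frac1L\Big)\Delta .
\end{aligned}\tag{6}
$$

The slope $c_L$ is strictly positive for every even $L\ge4$. In the isotropic chain the levels therefore cross at $\alpha=2$ with no finite-size drift, and the singlet is the lower one just below $\alpha=2$. The slope converges to

$$
c=\frac{\pi^2}{2}\Big(\gamma_{\rm E}\ln2-\frac{\ln^22}{2}\Big)+\sum_{r\ge2}(2+\epsilon_r)\frac{\ln r}{r^2},
\qquad 2.674<c<2.679,\tag{7}
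$$

where $\gamma_{\rm E}$ is Euler's constant.

*Critical point.—* At low energies the HS chain is the $SU(2)_1$ Wess–Zumino–Witten model with velocity $v=\pi/2$. Changing $\alpha$ introduces no relevant nonlocal term. The Fourier transform of the exchange is analytic at momentum $\pi$, and its singular part $|k|^{\alpha-1}$ at zero momentum has renormalization-group eigenvalue $1-\alpha<0$ (see also Ref. [2]).

Only the two marginal current–current couplings $y_\parallel$ and $y_\perp$ remain. We use the following established results for them [10–12]. To leading order they flow as

$$
\frac{dy_\parallel}{d\ln L}=-y_\perp^2,\qquad \frac{dy_\perp}{d\ln L}=-y_\parallel y_\perp ,\tag{8}
$$

and the excitation energies are $2\pi v x/L$ with

$$
x_{s}=\tfrac12+\tfrac14y_\parallel+\tfrac12y_\perp,\quad
x_{t_0}=\tfrac12+\tfrac14y_\parallel-\tfrac12y_\perp,\quad
x_{t_\pm}=\tfrac12-\tfrac14y_\parallel .\tag{9}
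$$

A runaway flow to negative $y_\perp$ produces the VBS, and one to positive $y_\perp$ produces Néel order.

The bare couplings normally have to be fitted. Here they follow from Eq. (6), because they do not flow at first order and irrelevant operators drop out as $L\to\infty$. With $2\pi v=\pi^2$,

$$
y_\perp=\frac{c}{\pi^2}(\alpha-2)+\frac\Delta3,\qquad
y_\parallel=\frac{c}{\pi^2}(\alpha-2)-\frac{2\Delta}3 ,\tag{10}
$$

up to second-order terms.

For $\Delta=0$ the two couplings equal a single $y$, which runs as $y/(1+y\ln L)$. It decays for $\alpha>2$. For $\alpha<2$ it reaches strong coupling at $\ln L\simeq1/|y|$. This gives our main result,

$$
\boxed{\;\alpha_c=2,\qquad \lim_{\alpha\to2^-}(2-\alpha)\ln\xi=\frac{\pi^2}{c}\approx3.69\;}\tag{11}
$$

where $\xi=v/E_{\rm gap}$. The dimer operator has dimension $1/2$, so the order parameter vanishes as $\exp[-\pi^2/(2c(2-\alpha))]$, up to powers of $2-\alpha$.

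At $\alpha=1.66$ the leading term gives $\ln\xi\approx11$. Even with sizable higher-order corrections, the order there develops only on very long scales. This explains why a finite-size order-parameter analysis places the transition too low.

Equation (11) is controlled near $\alpha=2$. Further away, Eq. (4) still gives the splitting within the HS multiplet. For $\alpha>1$ its limit is

$$
\Sigma(\alpha)=\frac{\pi^2}{2}\eta(\alpha-1)-\sum_{r\ge1}\frac{2+\epsilon_r}{r^\alpha},\tag{12}
$$

where $\eta$ is the alternating zeta function. The function $\Sigma$ is strictly increasing and vanishes only at $\alpha=2$. This supports, without proving, that the VBS just below $\alpha=2$ connects to the one seen in Ref. [1].

Equation (5) also gives the tangent plane of the liquid–VBS boundary at the HS point, $\sum_r\gamma(r)J_r=0$. As a check, we extend this plane all the way to the $J_1$–$J_2$ chain. From $\gamma(1)\approx2.818$ and $\gamma(2)\approx-11.91$ we get $J_2/J_1\approx0.237$, within 2% of the accepted value $0.2412$ [13].

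*Anisotropic chain.—* By Eqs. (8) and (10), the VBS fills a wedge $-2\Delta_c<\Delta<\Delta_c$ with its apex at the HS point. The lower edge, $y_\parallel=-y_\perp$, is a BKT line. The upper edge, $y_\perp=0$, is the deconfined critical line. On it both order parameters have dimension $K=\frac12+\frac14y_\parallel$, so

$$
\Delta_c\simeq\frac{3c}{\pi^2}(2-\alpha)\approx0.81\,(2-\alpha),\qquad
K\simeq\frac12-\frac{3c}{4\pi^2}(2-\alpha).\tag{13}
$$

These predictions contain no adjustable parameter and can be compared with the matrix-product-state data published in Ref. [2].

| $\alpha$ | 1.5 | 1.4 | 1.3 | 1.2 | 1.1 | 1.0 |
|---|---|---|---|---|---|---|
| $K$, Eq. (13) | 0.398 | 0.378 | 0.358 | 0.337 | 0.317 | 0.297 |
| $K$, Néel initial state [2] | 0.401 | 0.369 | 0.350 | 0.332 | 0.303 | 0.278 |
| $K$, VBS initial state [2] | 0.394 | 0.385 | 0.354 | 0.321 | 0.309 | 0.299 |
| $\Delta_c/(2-\alpha)$ from [2] | 1.01 | 1.09 | 1.14 | 1.22 | 1.31 | 1.41 |

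The exponents agree to within 0.02 throughout. The last row decreases steadily as $\alpha$ grows, consistent with the predicted limit 0.81.

*Absence of thermal order.—* We now return to the open isotropic chain of Ref. [1]. Its dimer order parameter is $D=\frac2L\sum_{j<L}(-1)^j\,\vec S_j\cdot\vec S_{j+1}$. For every $\alpha>0$, inverse temperature $\beta<\infty$, and $L\ge16$, the Gibbs state satisfies

$$
\langle D^2\rangle_\beta\le\frac94\left[\frac{2\beta+\ln2}{\ln\lfloor\frac12\log_2L\rfloor}+\frac{6}{L^{1/4}}\right]\xrightarrow[L\to\infty]{}0 .\tag{14}
$$

General results on the absence of thermal transitions in quantum chains require $\alpha>2$ [14,15]. Equation (14) includes the nonsummable regime $\alpha\le1$, in which Ref. [1] reported persistent dimerization after a quench.

The proof follows the energy–entropy strategy of Refs. [16,17]. Its key step is that removing one spin and closing the vacancy creates a dimer domain wall at bounded average cost, however slowly the exchange decays.

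The bound decays slowly and does not conflict with the small-system data of Ref. [1]. It does show that the thermal dimerized region found there cannot persist as an ordered phase when $L\to\infty$.

*Probing the transition.—* The open-chain Zak phase of Ref. [1] cannot locate $\alpha_c$. Twisting all couplings across bond $k$ amounts to conjugation with $e^{i\varphi Q}$, where $Q=\sum_{j\le k}(S_j^z+\frac12)$ has integer spectrum. The Zak phase is therefore $-2\pi\langle Q\rangle=\pi k$ modulo $2\pi$ for every nondegenerate singlet ground state, including a liquid one.

On a ring, the splitting itself can be measured. A single gradient pulse

$$
U=e^{iX},\qquad X=\frac{2\pi}{L}\sum_{x=1}^LxS^z_x,\tag{15}
$$

maps $|0\rangle$ exactly onto a superposition of $|s\rangle$ and $|t_0\rangle$, with weights

$$
p_s=\frac{L-2}{2(L-1)},\qquad p_t=\frac{L}{2(L-1)} .\tag{16}
$$

Near $\alpha=2$, the return probability of the twisted ground state thus beats with nearly full contrast at frequency $c_L|\alpha-2|/L$. The beat freezes at the critical point for every ring size, so the system need not be as long as $\xi$.

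*Outlook.—* The power-law Heisenberg chain dimerizes below the HS point, on an exponentially small scale fixed by Eq. (7), and only at zero temperature. Because Eq. (4) holds for any exchange profile, it also gives the shift of the transition when the ion couplings deviate slightly from a power law. A mathematical proof of ground-state order for all $0<\alpha<2$ remains open, as does the prefactor of the gap.

## Supplemental Materials

*Lowest levels of the HS chain.—* We use two published facts [4,5,18].

(i) The ground state is a nondegenerate singlet. The probability of finding its $L/2$ up spins at sites $x_a$ is proportional to $\prod_{a<b}|z_a-z_b|^4$, where $z_a=e^{2\pi ix_a/L}$.

(ii) Up to a constant, the energies are $-(\pi/L)^2\sum_{m\in\mathcal M}m(L-m)$. Here $\mathcal M$ runs over the subsets of $\{1,\dots,L-1\}$ with no two consecutive elements. The set $\{1,3,\dots,L-1\}$ gives the ground state, and $\{2,4,\dots,L-2\}$ carries one singlet and one triplet.

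Write $m(L-m)=e(m-\frac12)+e(m+\frac12)$, with $e(h)=\frac12[h(L-h)+\frac14]$. An excitation energy is then $(\pi/L)^2\sum_he(h)$, summed over those $h\in\{\frac12,\dots,L-\frac12\}$ that are not adjacent to an element of $\mathcal M$. Their number is even, and $e(h)$ takes its minimum $L/4$ only at the two ends. The first excited level is therefore exactly the multiplet $\{2,4,\dots,L-2\}$, with gap $\pi^2/2L$.

In the sector $S^z_{\rm tot}=0$, translation sends $U\to-U$, so $U|0\rangle$ is orthogonal to $|0\rangle$ [19]. Rotational invariance of $|0\rangle$ gives

$$
\langle0|U^\dagger\,\vec S_0\cdot\vec S_r\,U|0\rangle=(3-4s_r^2)G_r .\tag{S1}
$$

Since $\sum_{r=1}^{L-1}G_r=-\frac14$, the mean excitation energy of $U|0\rangle$ is $\pi^2/2L$. This equals the gap, so $U|0\rangle$ lies entirely in the first excited level. It is one of the Jastrow eigenstates of Ref. [4].

A $\pi$ rotation about the $x$ axis sends $X\to-X$ and acts as $(-1)^S$ on states with $S^z_{\rm tot}=0$. Hence

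$$
|s\rangle\propto\cos X|0\rangle,\qquad|t_0\rangle\propto\sin X|0\rangle,\qquad p_{s,t}=\tfrac12(1\pm\zeta),\tag{S2}
$$

where $\zeta=\langle0|U^2|0\rangle$. The magnetization and this rotation distinguish all four states. Each is thus a simple eigenvalue within its symmetry sector, and its first-order shift is an expectation value.

*Correlations in the excited states.—* We extend the Pfaffian method for the ground state [8,20] to include an insertion of $U^2=-\prod_az_a^2$. For $n=0,2$, let $P_n$ be the $L$ consecutive half-odd integers centered at $n/2$. The confluent Vandermonde identity reads

$$
\prod_az_a^n\prod_{a<b}|z_a-z_b|^4=\det\big[z_a^p,\;p\,z_a^p\big]_{p\in P_n},
$$

with two columns for each $a$. We multiply by $\prod_a(1+h_{x_a})$ and sum over configurations. De Bruijn's formula [21] gives $\operatorname{Pf}(A+\sum_xh_xB_x)$, where

$$
(B_x)_{pq}=(q-p)e^{2\pi ix(p+q)/L},\qquad A_{pq}=\sum_x(B_x)_{pq}=L(q-p)\,\delta_{q,\bar p}.
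$$

Here $\bar p$ is the unique element of $P_n$ with $p+\bar p\equiv0 \pmod L$. We call $p$ regular if $\bar p=-p$. For $n=0$ every index is regular. For $n=2$ the two largest indices, $p_\pm=(L\pm1)/2$, are paired with each other instead.

Both pairings are noncrossing, so $\operatorname{Pf}A$ equals $L^{L/2}(L-1)!!$ for $n=0$ and $L^{L/2}(L-3)!!$ for $n=2$. Therefore

$$
\zeta=-\frac1{L-1},
$$

which proves Eq. (16).

The first logarithmic derivative of the Pfaffian is $\frac12\operatorname{tr}A^{-1}B_x=\frac12$, so the weighted mean of $S^z_x$ vanishes. The mixed second derivative, $-\frac12\operatorname{tr}A^{-1}B_rA^{-1}B_0$, is then the correlation function. With $\theta=2\pi r/L$,

$$
G^{(n)}_r\equiv\frac{\langle S_0^zS_r^zU^n\rangle}{\langle U^n\rangle}
=-\frac1{2L^2}\sum_{p,q\in P_n}\frac{(q-p)(\bar p-\bar q)}{(\bar p-p)(q-\bar q)}\,e^{i(p+q)\theta}.\tag{S3}
$$

Abbreviate $s=s_r$ and $\sigma=(-1)^r$, and let $F_k=\sum p^ke^{ip\theta}$, summed over regular indices. For two regular indices the fraction in Eq. (S3) is $-(p-q)^2/4pq$. These terms sum to $\frac12(F_0^2-F_1F_{-1})$.

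For $n=0$ we have $F_0=0$, $F_1=-i\sigma L/2s$, and $F_{-1}=2iI_r$. This reproduces Eq. (2).

For $n=2$ the regular set lacks $\pm(L-1)/2$, so

$$
F_0=-2\sigma\cos\tfrac\theta2,\qquad F_1=i\sigma\Big[(L-1)s-\frac L{2s}\Big],\qquad F_{-1}=2iI',
$$

where $I'=I_r+2\sigma s/(L-1)$. The double sum has three parts.

- Two regular indices contribute $2(1-s^2)+\sigma I'[(L-1)s-L/2s]$.
- Two exceptional indices contribute $2$.
- For $p=p_\mp$ and regular $q$, the fraction is $\pm(q^2\pm q-p_+p_-)/2q$, and $e^{ip_\mp\theta}=\sigma e^{\mp i\theta/2}$. Including both orders of the indices, these terms contribute

$$
\sigma\big[-2is(F_1-p_+p_-F_{-1})+2F_0\cos\tfrac\theta2\big]
=2(L-1)s^2-L-(L^2-1)\sigma sI'-4(1-s^2).
$$

The total is $-L\sigma I'[1/(2s)+(L-1)s]-L(1-2s^2)$. Inserting $I'$ gives

$$
G_r^{(2)}=G_r+W_r .\tag{S4}
$$

By Eq. (S2), the correlations in $|s\rangle$ and $|t_0\rangle$ are $(G_r\pm\zeta G_r^{(2)})/(1\pm\zeta)$. These are the first two lines of Eq. (3).

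Let $C_s$ and $C_t$ denote $\langle\vec S_0\cdot\vec S_r\rangle$ in the singlet and the triplet. Isotropy fixes $C_s$, and Eq. (S1) states that $p_sC_s+p_tC_t=(3-4s^2)G_r$. Hence

$$
C_s=3G_r-\frac{3W_r}{L-2},\qquad C_t=3G_r-\frac{W_r}L+\frac2{L(L-1)} .\tag{S5}
$$

The $zz$ correlations of the three triplet states add up to $C_t$, which gives the last line of Eq. (3). Moreover $C_s-C_t=\gamma_L(r)/[L(L-2)]$, which gives Eq. (4).

The sums $\sum_rs_r^{-2}=(L^2-1)/3$ and $\sum_rG_r=-\frac14$ imply

$$
\sum_{r=1}^{L-1}\frac{\gamma_L(r)}{\ell_r^2}=0,\qquad\sum_{r=1}^{L-1}\frac{W_r}{\ell_r^2}=-\frac{\pi^2(L-2)}{3L^2}.\tag{S6}
$$

The first identity recovers the HS degeneracy. The second, combined with Eq. (3), gives the terms proportional to $\Delta$ in Eq. (6). As a further check, for $L=4$ Eq. (4) gives $E_s-E_t=J_1-2J_2$, the elementary four-spin result.

*Sign and limit of the slope.—* The infinite version of the sum $I_r$ equals $\pi/2$. Subtracting its tail gives $I_r=\pi/2-\sigma R$, where

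$$
R=\sum_{h=1/2,3/2,\dots}\frac{\sin h\theta}{L/2+h}=\int_0^\infty\frac{s\,e^{-Lu}\cosh u}{\sinh^2u+s^2}\,du .
$$

Dropping $\sinh^2u$ shows that $0<R<L/[s(L^2-1)]$. Thus $\epsilon_{r,L}=1-(L^2-1)sR/L$ lies in $(0,1)$, and

$$
\gamma_L(r)=(-1)^{r+1}\frac{\pi^2}2(1-L^{-2})\,\ell_r-2-\epsilon_{r,L}.\tag{S7}
$$

Rescaling $u\to u/L$ shows that $\epsilon_{r,L}\to\epsilon_r$, which proves Eq. (5).

We now differentiate Eq. (4) with $J_r=\ell_r^{-\alpha}$. By Eq. (S6), we may replace $\ln\ell_r$ by $\ln\lambda_r$, where $\lambda_r=\ell_r/\ell_1$. This gives

$$
\frac{L-2}{L}\,c_L=\frac1{\ell_1^2}{\sum_r}'(2+\epsilon_{r,L})\frac{\ln \lambda_r}{\lambda_r^2}
+\frac{\pi^2(1-L^{-2})}{2\ell_1}{\sum_r}'(-1)^r\frac{\ln \lambda_r}{\lambda_r}.\tag{S8}
$$

The primed sums run over $2\le r\le L/2$, with the last term halved.

For $L=4$ both sums are positive. For $L\ge6$ we have $\sqrt3\le \lambda_2<2$, so the first sum exceeds $\frac12\ln2>0.34$. In the alternating sum:

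- The $r=2$ term exceeds $0.317$.
- The $r=3$ term is at least $-1/e>-0.368$.
- The remainder is nonnegative. For $L\le8$ it has at most one term. For $L\ge10$ we have $\lambda_4>e$, so its terms decrease in modulus.

Since $\ell_1\le1$ and $0.051\,\pi^2/2<0.26$, we conclude that $c_L>0$.

As $L\to\infty$, the first sum converges by domination, because $2r/\pi\le\ell_r\le r$. The tails of the second are bounded by their first terms, uniformly in $L$. With $\sum_r(-1)^r(\ln r)/r=\gamma_{\rm E}\ln2-\frac12\ln^22$, we obtain Eq. (7). The stated interval for $c$ follows from

$$
\frac{2}{(\pi r)^2}-\frac{24}{(\pi r)^4}<\epsilon_r<\frac{2}{(\pi r)^2}.
$$

The same convergence argument gives Eq. (12). The value $\eta(a)$ is the mean of the increasing function $1/(1+e^{-t})$ under a gamma distribution of shape $a$, so it increases with $a$. The subtracted sum in Eq. (12) strictly decreases with $\alpha$. Hence $\Sigma$ is strictly increasing, and $\Sigma(2)=0$ by Eq. (S6).

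*Cost of a domain wall.—* Let $\rho$ be the Gibbs state of the open isotropic chain. We form $\rho_a$ by tracing out spin $a$, shifting spins $a+1,\dots,L$ one site to the left, and placing a maximally mixed spin at site $L$. By subadditivity, this does not lower the entropy. The relative entropy therefore obeys $S(\rho_a\|\rho)\le\beta\,\delta E_a$, where $\delta E_a=\operatorname{tr}[(\rho_a-\rho)H]$.

A pair at distance $r$ is destroyed for two choices of $a$ and shortened for $r-1$ choices. Thus

$$
\sum_{a=1}^L\delta E_a=-\sum_{i<j}\big[(j-i)^{-\alpha}+b(j-i)\big]\langle\vec S_i\cdot\vec S_j\rangle,\tag{S9}
$$

with $b(1)=1$ and $b(r)=r^{1-\alpha}-(r-1)^{1-\alpha}$ for $r\ge2$.

Any convex sequence $\kappa(r)$ that decreases to zero can be written as $\sum_{n\ge2}w_n(n-r)_+$, where the second differences $w_n$ are nonnegative. The factor $(n-r)_+$ counts the length-$n$ intervals of $\mathbb Z$ that contain a given pair at distance $r$. For any $m$ spins, positivity of the squared total spin gives $\sum_{i<j}\vec S_i\cdot\vec S_j\ge-3m/8$. Summing over intervals and using $n\le2(n-1)$,

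$$
\sum_{i<j}\kappa(j-i)\,\vec S_i\cdot\vec S_j\ge-\frac{3L}8\sum_nnw_n\ge-\frac{3L}4\kappa(1).\tag{S10}
$$

This applies to $r^{-\alpha}$. It also applies to $b$ when $\alpha<1$, where $b(r)=(1-\alpha)\int_{r-1}^rx^{-\alpha}dx$, and when $\alpha=1$, where $b(r)=\delta_{r,1}$.

For $\alpha>1$, the values $b(r)$ with $r\ge2$ are negative and sum to $-1$. Since $-\frac34\le\vec S_i\cdot\vec S_j\le\frac14$, we then have $\sum_{i<j}b(j-i)\,\vec S_i\cdot\vec S_j\ge-L$. In every case,

$$
\frac1L\sum_{a=1}^LS(\rho_a\|\rho)\le2\beta .\tag{S11}
$$

*Proof of the thermal bound.—* We measure all spins along $z$ and set $u_j=4(-1)^jS^z_jS^z_{j+1}$ for $1\le j<L$, and $u_j=0$ otherwise. Let $M=\langle(L^{-1}\sum_ju_j)^2\rangle_\rho$. Isotropy and the triangle inequality give $\langle D^2\rangle\le\frac94M$.

Define block averages and a domain-wall detector by

$$
m_n(a)=\frac1n\sum_{j=a}^{a+n-1}u_j,\qquad T_a=\tfrac14\big[m_n(a-n)-m_n(a)\big]^2\in[0,1].
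$$

Its mean responses without and with a wall are

$$
f_n=\frac1L\sum_{a=1}^L\langle T_a\rangle_\rho,\qquad g_n=\frac1L\sum_{a=1}^L\langle T_a\rangle_{\rho_a}.
$$

First, we show that $f_n$ is small at some scale. The quantity $V_n=L^{-1}\sum_{a\in\mathbb Z}\langle m_n(a)^2\rangle_\rho$ lies in $[0,1]$, and the parallelogram identity gives $f_n\le V_n-V_{2n}$. The range $L^{1/4}\le n\le L^{3/4}$ contains at least $N=\lfloor\frac12\log_2L\rfloor$ powers of two. By telescoping, one of them satisfies $f_n\le1/N$. We fix this $n$.

Second, we show that $g_n$ is nearly as large as $M$. Removing spin $a$ changes $m_n(a-n)$ by at most $2/n$, and it turns $m_n(a)$ into $-m_n(a)$ up to $2/n$. Therefore

$$
\langle T_a\rangle_{\rho_a}\ge\langle m_{2n}(a-n)^2\rangle_\rho-\frac4n .
$$

The sum $\sum_{a=1}^Lm_{2n}(a-n)$ differs from $\sum_ju_j$ by fewer than $2n$ boundary terms, each of modulus at most $\frac12$. The Cauchy–Schwarz inequality then gives

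$$
g_n\ge M-\frac4n-\frac{2n}L\ge M-6L^{-1/4}.\tag{S12}
$$

Finally, consider the test that draws $a$ uniformly, measures the spins, and accepts with probability $T_a$. It accepts with probability $g_n$ on $\rho_a$ and $f_n$ on $\rho$. Monotonicity of relative entropy and Eq. (S11) give

$$
2\beta\ge g_n\ln\frac{g_n}{f_n}+(1-g_n)\ln\frac{1-g_n}{1-f_n}\ge g_n\ln N-\ln2 .
$$

Together with Eq. (S12), this proves Eq. (14).
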